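\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\begin{center}
{\bf\Large Ground states of the planar Schr\"odinger-Poisson system\\[1mm]
by direct minimization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract:} We consider the planar Schr\"odinger-Poisson system in its scalar form
\[
-\Delta u+u+(\log|\cdot|*u^2)u=|u|^{p-2}u\quad\text{in }\R^2 .
\]
Du and Weth proved that it has a mountain pass solution and a ground state solution for every $p>2$, by constructing special Cerami sequences and establishing their compactness. We obtain both solutions from a single elementary minimization. The new observation is that the energy has exactly one critical point on each curve $t\mapsto t^2u(t\,\cdot)$ for all $p>2$, a fact previously known for $p\ge3$. As a by-product, the mountain pass and ground state energies agree also when $2<p<3$.
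\end{quote}

\section{Introduction}

Standing waves of the planar Schr\"odinger-Poisson system with a power nonlinearity are described by
\[
-\Delta u+u+2\pi\phi u=|u|^{p-2}u,\qquad \Delta\phi=u^2\qquad\text{in }\R^2,
\]
where $p>2$. Taking for $\phi$ the logarithmic potential of $u^2$, one arrives at
\begin{equation}\label{eq}
-\Delta u+u+(\log|\cdot|*u^2)u=|u|^{p-2}u\quad\text{in }\R^2,
\end{equation}
with the energy
\[
I(u)=\frac12\int\bigl(|\nabla u|^2+u^2\bigr)dx+\frac14\iint\log|x-y|\,u^2(x)u^2(y)\,dxdy-\frac1p\int|u|^pdx .
\]
Following Stubbe \cite{St} and Cingolani and Weth \cite{CW}, we study $I$ on the Hilbert space
\[
X=\Bigl\{u\in H^1(\R^2):\ \int\log(1+|x|)\,u^2\,dx<\infty\Bigr\},
\]
and we call its critical points solutions of \eqref{eq}.

Ground states were found in \cite{CW} for $p\ge4$, and Du and Weth \cite{DW} reached the full range $p>2$. Using an idea of Jeanjean \cite{Je}, they apply a minimax principle on $\R\times X$ to produce a Cerami sequence which almost satisfies a Pohozaev type identity. They bound this sequence by a blow-up argument, and they prove its strong convergence modulo translations with Lions' vanishing lemma and the compactness lemmas of \cite{CW}. A second limiting procedure, within the set of solutions, gives a ground state. This scheme remains in use for related equations, see \cite{DX,LYY}. Other approaches rest on the Nehari-Pohozaev constraint of Ruiz \cite{Ru}, see \cite{CST} and, for powers $p\ge3$, \cite{DW,DX}, or on an approximation of the logarithm by Riesz kernels \cite{LRTZ}.

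Our aim is a short proof of the theorem of Du and Weth. To state it, let
\begin{align*}
c_{mp}&=\inf_{\gamma\in\Gamma}\max_{s\in[0,1]}I(\gamma(s)),\qquad
\Gamma=\{\gamma\in C([0,1],X):\ \gamma(0)=0,\ I(\gamma(1))<0\},\\
c_g&=\inf\{I(u):\ u\in X\setminus\{0\}\text{ is a solution of \eqref{eq}}\}.
\end{align*}
We also put $(t\star u)(x)=t\,u(\sqrt t\,x)$ for $t>0$, call $\{t\star u:t>0\}$ the fibre of $u$, and define
\[
\Phi(u)=\sup_{t>0}I(t\star u),\qquad c_{mm}=\inf_{u\in X\setminus\{0\}}\Phi(u).
\]

\begin{theorem}\label{main}
Let $p>2$.
\begin{enumerate}
\item[\rm(i)] The value $c_{mp}$ is positive, and it is the energy of a nontrivial solution of \eqref{eq}.
\item[\rm(ii)] The infimum $c_g$ is attained, that is, \eqref{eq} has a ground state solution.
\item[\rm(iii)] $c_g=c_{mp}=c_{mm}$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are \cite[Theorem 1.1]{DW}. Part (iii) is proved in \cite[Theorem 1.2]{DW} for $p\ge3$. For $2<p<3$ the equality $c_g=c_{mp}$ is left open there, and the question is raised again, for variants of \eqref{eq}, in \cite{CDZ,DX}.

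The main new ingredient is Lemma~\ref{fibre}: for every $p>2$, the energy has only one critical point on each fibre. For $p\ge3$ this follows from the signs of the terms. For $p<3$ the signs do not suffice, but the sizes of the terms are linked by two elementary inequalities, and these exclude a second critical point. Once this is known, it is enough to minimize $\Phi$. As $\Phi$ is constant on fibres, we may do so on the unit sphere of $L^2$. There $u^2dx$ is a probability measure, and an averaging argument supplies the translations needed for compactness.

No minimax principle, Cerami sequence, vanishing lemma, strong convergence in $X$ or decay estimate is needed, and no result of \cite{CW,DW} is used. Beyond basic facts on integration and Sobolev spaces, we rely only on Rellich's theorem, the Gagliardo-Nirenberg inequality and local $H^2$ regularity for the Laplacian.

Several ideas are borrowed. The fibres and the functional $J$ below come from \cite{Ru,DW}, and Lemma~\ref{critical} adapts the argument of \cite[Lemma 4.2]{DW}. Minimizing a fibrewise maximum over a sphere is familiar from the Nehari method \cite{SW}, and compactness at prescribed mass for this energy was studied in \cite{St,CJ}. We prove the Pohozaev identity by a cut-off, as is done for Riesz potentials in \cite{MVS}, and we identify the mountain pass level by intersecting paths with a constraint, as in \cite{JT}.

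With one small addition, the proof also recovers the symmetric results \cite[Theorem 1.3 and Corollary 1.4]{DW}. For a closed subgroup $G$ of $O(2)$ and a homomorphism $\tau:G\to\{-1,1\}$, let
\[
X_G=\{u\in X:\ u\circ A=\tau(A)u\ \text{ for all }A\in G\}.
\]

\begin{theorem}\label{sym}
If $X_G\ne\{0\}$, then Theorem~\ref{main} holds with solutions in $X_G$, the three energy values being defined with $X_G$ in place of $X$.
\end{theorem}

\begin{corollary}\label{high}
For every $p>2$ there are nonradial sign-changing solutions $v_n$ of \eqref{eq} with $I(v_n)\to\infty$ and $\|v_n\|_X\to\infty$.
\end{corollary}

Section 2 contains the basic inequalities, the Pohozaev identity and the analysis of the fibres. Theorem~\ref{main} is proved in Section 3, and Section 4 treats symmetric solutions.

All integrals extend over $\R^2$, the norm of $L^s(\R^2)$ is $|\cdot|_s$, and $C$ denotes constants depending only on $p$. We write
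\[
\|u\|^2=|\nabla u|_2^2+|u|_2^2,\qquad \|u\|_X^2=\|u\|^2+\int\log(1+|x|)\,u^2dx,\qquad S=\{u\in X:|u|_2=1\}.
\]

\section{Preliminaries}

For $u\in H^1(\R^2)$ and $y\in\R^2$ we have
\begin{align}
|u|_p^p&\le C|u|_2^2\,|\nabla u|_2^{p-2},\label{GN}\\
|u|_4^4&\le\tfrac12|u|_2^2\,|\nabla u|_2^2,\label{Lad}\\
\int\frac{u^2(x)}{|x-y|}\,dx&\le2|u|_2|\nabla u|_2\le\|u\|^2.\label{Cou}
\end{align}
The first is the Gagliardo-Nirenberg inequality. The other two, Ladyzhenskaya's inequality and the Coulomb uncertainty principle, are also classical. Since their constants matter, we recall the proofs, assuming by density that $u\in C_c^\infty(\R^2)$. Multiplying the bounds $u^2(x)\le\int_\R|u\,\partial_iu|\,dx_i$, $i=1,2$, and integrating gives $|u|_4^4\le|u|_2^2|\partial_1u|_2|\partial_2u|_2$, hence \eqref{Lad}. For \eqref{Cou}, write $\frac1{|x-y|}=\Div_x\frac{x-y}{|x-y|}$ and integrate by parts.

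Let $V(u)=\iint\log|x-y|\,u^2(x)u^2(y)\,dxdy$. As in \cite{St,CW}, we split $V=V_1-V_2$, where $V_1,V_2\ge0$ have the kernels $\log(1+|x-y|)$ and $\log(1+|x-y|^{-1})$. The second kernel is at most $|x-y|^{-1}$, so \eqref{Cou} yields
\begin{equation}\label{V2}
-V(u)\le V_2(u)\le2|u|_2^3|\nabla u|_2,\qquad
|V_2(u)-V_2(v)|\le\bigl(\|u\|^2+\|v\|^2\bigr)|u^2-v^2|_1 .
\end{equation}
From \eqref{Cou} and
\begin{equation}\label{tri}
\log(1+|x-y|)\le\log(1+|x|)+\log(1+|y|)
\end{equation}
we also get
\begin{equation}\label{w}
\int\bigl|\log|x-y|\bigr|\,u^2(y)\,dy\le\bigl(1+\log(1+|x|)\bigr)\|u\|_X^2 .
\end{equation}
By \eqref{w} and the Cauchy-Schwarz inequality, $V$ is the diagonal of a bounded four-linear form on $X$. Hence $V$ and $I$ are of class $C^1$ on $X$.

A change of variables gives $|t\star u|_2^2=t|u|_2^2$, $|\nabla(t\star u)|_2=t|\nabla u|_2$ and
\begin{equation}\label{h}
h_u(t):=I(t\star u)=\frac{t^2}2|\nabla u|_2^2+\frac t2|u|_2^2+\frac{t^2}4V(u)-\frac{t^2\log t}8|u|_2^4-\frac{t^{p-1}}p|u|_p^p .
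\end{equation}
For $u\neq0$ we have $h_u(t)\to0$ as $t\to0$ and $h_u(t)\to-\infty$ as $t\to\infty$. Since $s\star(t\star u)=(st)\star u$, the functional $\Phi$ is constant on the fibre of $u$, and this fibre meets $S$. We set
\[
J(u):=2h_u'(1)=2|\nabla u|_2^2+|u|_2^2+V(u)-\frac14|u|_2^4-\frac{2(p-1)}p|u|_p^p .
\]

\begin{lemma}\label{poh}
Every solution $u\in X$ of \eqref{eq} satisfies $J(u)=0$.
\end{lemma}

\begin{proof}
The function $w=\log|\cdot|*u^2$ is locally bounded by \eqref{w}, and its distributional gradient $\nabla w(x)=\int\frac{x-y}{|x-y|^2}u^2(y)\,dy$ is bounded by \eqref{Cou}. The equation gives $\Delta u\in L^2_{loc}$, so $u\in H^2_{loc}$. Choose $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $0$, and let $Z(x)=\chi(x/R)\,x$. Then $Z\cdot\nabla u\in X$, and integration by parts in $I'(u)(Z\cdot\nabla u)=0$ gives
\begin{multline*}
\int(DZ\,\nabla u)\cdot\nabla u\,dx-\int\Bigl(\frac{|\nabla u|^2+u^2+wu^2}2-\frac{|u|^p}p\Bigr)\Div Z\,dx\\
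=\frac12\int u^2\,Z\cdot\nabla w\,dx
=\frac14\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}\,u^2(x)u^2(y)\,dxdy .
\end{multline*}
The Lipschitz constant of $Z$ is independent of $R$, and on any given ball $Z(x)=x$ for large $R$. Letting $R\to\infty$, we find by dominated convergence that
\[
\frac2p|u|_p^p-|u|_2^2-V(u)-\frac14|u|_2^4=0 .
\]
Adding $2I'(u)u=2\bigl(\|u\|^2+V(u)-|u|_p^p\bigr)=0$, we obtain $J(u)=0$.
\end{proof}

We now come to the key lemma.

\begin{lemma}\label{fibre}
Let $p>2$ and $u\in X\setminus\{0\}$. There is $t_u>0$ such that $h_u'>0$ on $(0,t_u)$ and $h_u'<0$ on $(t_u,\infty)$. In particular, $\Phi(u)=I(t_u\star u)>0$, $J(t_u\star u)=0$, and
\begin{equation}\label{cons}
J(u)=0\ \Longrightarrow\ I(u)=\Phi(u)\ge c_{mm},\qquad\quad J(u)\ge0\ \Longrightarrow\ I(u)>0 .
\end{equation}
\end{lemma}

\begin{proof}
The last assertions follow from the first, because $J(u)$ has the sign of $t_u-1$ and $h_u(0+)=0$. To prove the first, we may assume that $u\in S$. Put
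\[
\theta=3-p,\qquad k=\frac{2(p-1)}p,\qquad a=\frac{|\nabla u|_2}{\sqrt2},\qquad b=k|u|_p^p .
\]
By \eqref{h}, the function $g(t)=2h_u'(t)/t$ satisfies
\[
g(t)=4a^2+V(u)-\frac14-\frac{\log t}2+\frac1t-bt^{-\theta},\qquad
tg'(t)=\theta bt^{-\theta}-\frac1t-\frac12 .
\]
Since $\theta<1$, we have $g(t)\to+\infty$ as $t\to0$, while $g(t)\to-\infty$ as $t\to\infty$. We claim that
\begin{equation}\label{claim}
g'(t)\ge0\ \Longrightarrow\ g(t)>0 .
\end{equation}
Then $g'<0$ at every zero of $g$, so $g$ has exactly one zero, and the lemma follows.

Suppose that $g'(t)\ge0$. This forces $0<\theta<1$, that is, $2<p<3$. Hence $k\le\frac43$ and $k\theta\le(p-1)(3-p)\le1$. By H\"older's inequality and \eqref{Lad}, $b\le k|u|_4^{2(p-2)}\le ka^{1-\theta}$. Young's inequality therefore gives
\begin{equation}\label{young}
bt^{-\theta}\le k\Bigl(\frac\theta t+(1-\theta)a\Bigr)\le\frac1t+\frac43(1-\theta)a .
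\end{equation}
Using $g'(t)\ge0$ and $\theta(1-\theta)\le\frac14$, we get
\begin{equation}\label{chain}
\frac1t+\frac12\le\theta bt^{-\theta}\le\frac1t+\frac a3 .
\end{equation}
Thus $a\ge\frac32$, and in particular $b\le\frac43a$. The first inequality in \eqref{chain} also shows that
\[
\frac{\log t}2\le\frac{t^\theta}{2\theta}\le b\le\frac43a .
\]
Finally, $V(u)\ge-2\sqrt2\,a\ge-3a$ by \eqref{V2}. Together with \eqref{young} and $4a^2\ge6a$, these bounds yield
\[
g(t)\ge6a-3a-\frac14-\frac43a-\frac43a=\frac a3-\frac14>0,
\]
which proves \eqref{claim}.
\end{proof}

\section{Mountain pass and ground state solutions}

We show that $\Phi$ attains its infimum, and then that a minimizer yields a solution.

\begin{lemma}\label{compact}
Let $u_n\in S$ and $K:=\sup_n\Phi(u_n)<\infty$. After translations, a subsequence of $(u_n)_n$ converges in $L^2(\R^2)$ to some $u\in S$, and $\Phi(u)\le\liminf\Phi(u_n)$ along this subsequence.
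\end{lemma}

\begin{proof}
Fix $R>\sqrt{2K}$ and let $t_n=R/|\nabla u_n|_2$. Then $|\nabla(t_n\star u_n)|_2=R$ and $|t_n\star u_n|_2^2=t_n$, so \eqref{GN} and \eqref{V2} give
\[
K\ge I(t_n\star u_n)\ge\frac{R^2}2-\frac R2\,t_n^{3/2}-CR^{p-2}t_n .
\]
Hence $t_n$ stays away from $0$, which means that $(u_n)_n$ is bounded in $H^1(\R^2)$. Since $I(u_n)\le K$, it follows from \eqref{GN} and \eqref{V2} that $L:=\sup_nV_1(u_n)<\infty$.

Now $V_1(u_n)$ is the mean of $y\mapsto\int\log(1+|x-y|)\,u_n^2(x)\,dx$ with respect to the probability measure $u_n^2(y)\,dy$. So there are points $y_n$ with
\begin{equation}\label{center}
\int\log(1+|x-y_n|)\,u_n^2(x)\,dx\le L .
\end{equation}
As $\Phi$ is translation invariant, we may assume that $y_n=0$. Then $\int_{|x|>r}u_n^2\,dx\le L/\log(1+r)$ for all $r>0$. By Rellich's theorem, a subsequence converges to some $u$ weakly in $H^1(\R^2)$, strongly in $L^2(\R^2)$ and almost everywhere. Fatou's lemma shows that $u\in X$, so $u\in S$, and that $V_1(u)\le\liminf V_1(u_n)$. Moreover, $|u_n|_p\to|u|_p$ by \eqref{GN} and $V_2(u_n)\to V_2(u)$ by \eqref{V2}. Thus, by \eqref{h},
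\[
I(t\star u)\le\liminf I(t\star u_n)\le\liminf\Phi(u_n)\qquad\text{for every }t>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{critical}
If $u\in X\setminus\{0\}$ and $I(u)=\Phi(u)=c_{mm}$, then $I'(u)=0$.
\end{lemma}

\begin{proof}
Let $v\in X$. By \eqref{h}, the function $F(t,\eps)=I(t\star(u+\eps v))$ is of class $C^1$ on $(0,\infty)\times\R$. For small $\eps>0$ put $t_\eps=t_{u+\eps v}$. Given $\delta\in(0,1)$, the inequalities $\partial_tF(1-\delta,\eps)>0>\partial_tF(1+\delta,\eps)$ hold at $\eps=0$, because $t_u=1$, and so they hold for small $\eps$. Hence $t_\eps\to1$ as $\eps\to0$. Since
\[
F(t_\eps,\eps)=\Phi(u+\eps v)\ge\Phi(u)\ge F(t_\eps,0),
\]
the mean value theorem gives $\partial_\eps F(t_\eps,\eps')\ge0$ for some $\eps'\in(0,\eps)$. In the limit, $I'(u)v=\partial_\eps F(1,0)\ge0$. The same applies to $-v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $c_{mm}=\inf_S\Phi$, Lemma~\ref{compact} provides $u\neq0$ with $\Phi(u)=c_{mm}$. Replacing $u$ by $t_u\star u$, we have $I(u)=\Phi(u)=c_{mm}>0$, and $u$ is a solution by Lemma~\ref{critical}. By Lemma~\ref{poh} and \eqref{cons}, every nontrivial solution has energy at least $c_{mm}$. So $c_g=c_{mm}=I(u)$, and it remains to show that $c_{mp}=c_{mm}$.

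Let $\gamma\in\Gamma$, and let $s_0<1$ be the last zero of $\gamma$. By \eqref{GN} and \eqref{V2} we have $J(v)\ge\|v\|^2-2\|v\|^4-C\|v\|^p$ on $X$, so $J(\gamma(s))>0$ for $s$ slightly larger than $s_0$. On the other hand, $J(\gamma(1))<0$ by \eqref{cons}. Hence $J(\gamma(s))=0$ for some $s\in(s_0,1)$, and then $I(\gamma(s))\ge c_{mm}$ by \eqref{cons}. This proves $c_{mp}\ge c_{mm}$.

Conversely, choose $T$ with $I(T\star u)<0$, and put $\gamma(0)=0$ and $\gamma(s)=(sT)\star u$ for $0<s\le1$. A change of variables gives
\[
\|t\star v\|_X^2\le\bigl(t^2+t+t\log(1+t^{-1/2})\bigr)\|v\|_X^2\qquad\text{for }v\in X,\ t>0 .
\]
So $\gamma$ is continuous at $0$, and it is continuous on $(0,1]$ by the same bound and the density of $C_c^\infty(\R^2)$ in $X$. Thus $\gamma\in\Gamma$, and $c_{mp}\le\Phi(u)=c_{mm}$.
\end{proof}

\begin{remark}
The argument of \cite[Lemma 4.2]{DW} now shows, for every $p>2$, that a ground state $u$ does not change sign. Indeed, $I(|u|)=\Phi(|u|)=c_{mm}$, so $|u|$ is a solution by Lemma~\ref{critical}. Both $u$ and $|u|$ belong to $H^2_{loc}$ and are therefore continuous, and $|u|>0$ by the strong maximum principle.
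\end{remark}

\begin{remark}
For $2<p<3$, the proof of Lemma~\ref{fibre} uses the values of the coefficients in \eqref{eq}, which is exactly the equation for which the theorems of \cite{DW} are stated. The method of \cite{DW} is insensitive to these values, whereas we make no claim for other coefficients.
\end{remark}

\section{Solutions with symmetry}

\begin{proof}[Proof of Theorem~\ref{sym}]
The subspace $X_G$ is invariant under $u\mapsto t\star u$, and the symmetry passes to $L^2$ limits. Hence Section 3 can be repeated in $X_G$, provided that two points are checked.

First, the translations in Lemma~\ref{compact} must preserve $X_G$. Since $u_n^2$ is $G$-invariant, \eqref{center} also holds with $Ay_n$ in place of $y_n$, for every $A\in G$. By \eqref{tri},
\[
\log(1+|y_n-Ay_n|)\le\int\bigl(\log(1+|x-y_n|)+\log(1+|x-Ay_n|)\bigr)u_n^2\,dx\le2L .
\]
As in \cite[Section 5]{DW}, let $z_n$ be the mean of $Ay_n$ with respect to the Haar measure of $G$. Then $z_n$ is fixed by $G$, so translation by $z_n$ preserves $X_G$. Moreover, $\log(1+|y_n-z_n|)\le2L$, so \eqref{center} holds with $z_n$ and $3L$ in place of $y_n$ and $L$.

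Second, the proof of Lemma~\ref{critical} now gives $I'(u)v=0$ only for $v\in X_G$. But the maps $v\mapsto\tau(A)\,v\circ A$ are linear isometries of $X$ which preserve $I$ and fix $u$, so they fix the gradient of $I$ at $u$. This gradient thus lies in $X_G$ and is orthogonal to $X_G$, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{high}]
We use the groups of \cite[Example 1.1]{DW}. Let $G_n$ be generated by the rotation $A_n$ through the angle $\pi/n$, with $\tau(A_n)=-1$. The space $X_{G_n}$ contains $e^{-|x|^2}\operatorname{Re}(x_1+ix_2)^n$, so Theorem~\ref{sym} gives a solution $v_n\ne0$ with $v_n\circ A_n=-v_n$. It is nonradial and changes sign. Let $u_n$ be the point of $S$ on its fibre, so that $\Phi(u_n)=I(v_n)$.

Suppose that $I(v_n)$ is bounded along a subsequence. The bound $3L$ above does not depend on the group, and $G_n$ fixes only the origin, so $z_n=0$. By the proof of Lemma~\ref{compact}, a further subsequence of $(u_n)_n$ converges in $L^2$, without translations, to some $u\in S$. Since $A_n\to\mathrm{id}$, also $-u_n=u_n\circ A_n\to u$ in $L^2$. Hence $u=0$, a contradiction. Therefore $I(v_n)\to\infty$, and $\|v_n\|_X\to\infty$ because $I$ is bounded on bounded subsets of $X$.
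\end{proof}

\end{document}
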